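\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ord}{ord}
\newcommand{\bG}{\mathbb G}
\newcommand{\bT}{\mathbb T}
\newcommand{\bU}{\mathbb U}
\newcommand{\bV}{\mathbb V}
\newcommand{\bB}{\mathbb B}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\fp}{\mathfrak p}
\newcommand{\bx}{\mathbf x}
\newcommand{\cool}{\overline{\bQ}_\ell}
\newcommand{\sm}{\smallsetminus}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
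\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Parahoric representations by counting points]{Cohomological representations of parahoric subgroups by counting points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chan and Ivanov on the Deligne--Lusztig representations of a parahoric subgroup attached to regular characters. The scalar product of two such representations is an $\ell$-adic limit of finite character sums, and we evaluate these sums modulo $q^n-1$, up to a factor of $2$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a connected reductive group $G$ over a non-archimedean local field $k$ with residue field $\FF_q$, an unramified maximal torus $T\subseteq G$, and the parahoric model $P$ attached to a rational point $\bx$ of the apartment of $T$. Chan and Ivanov \cite{CI} associate virtual representations of $P(\cO_k)$ with characters of $T(\cO_k)$, extending constructions of Deligne--Lusztig \cite{DL}, Lusztig \cite{Lus04} and Stasinski \cite{Sta}. The purpose of this note is to give a simpler proof of their main theorem.

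Here is the construction. Let $TU$ be a Borel subgroup defined over an unramified extension of $k$. Let $\bG$ be a Moy--Prasad quotient of $P$, with Frobenius $\sigma$, and let $\bT,\bU\subseteq\bG$ be the subgroups given by $T,U$. The finite group $\bG^\sigma\times\bT^\sigma$ acts on $S_{T,U}=\{x\in\bG: x^{-1}\sigma(x)\in\bU\}$. For a character $\theta$ of $\bT^\sigma$, the virtual representation $R^\theta_{T,U}$ is the $\theta$-part of $\sum_i(-1)^iH^i_c(S_{T,U},\cool)$.

\begin{thm}[cf.\ Theorem \ref{thm:scalar} and Corollary \ref{cor:main}]\label{thm:1}
Let $\theta$ be regular. For every triple $(T',U',\theta')$ of the same kind, with $\theta'$ arbitrary,
\[
\langle R^\theta_{T,U},R^{\theta'}_{T',U'}\rangle=\#\{w\in W_\bx(T',T)^\sigma:\theta\circ\Ad(w)=\theta'\}.
\]
In particular, $R^\theta_{T,U}$ does not depend on $U$, and it is irreducible up to sign when $\theta$ has trivial stabilizer in $W_\bx(T,T)^\sigma$.
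\end{thm}

There is no hypothesis on $q$, on the parahoric, or on the ellipticity of $T$. Regularity (Definition \ref{def:regular}) is the condition used in \cite{CI}, apart from a necessary correction in one case of residue characteristic $2$ (Remark \ref{rem:regular}).

The proof in \cite{CI}, modelled on \cite{Lus04}, computes the cohomology of $\Sigma=\bG^\sigma\backslash(S_{T,U}\times S_{T',U'})$. One cuts $\Sigma$ into Bruhat pieces, replaces each piece by a fibration over it, and stratifies again by depths and heights of roots. On each stratum one then constructs an action of a connected group. This rests on a long commutator calculus, which treats reductive and non-reductive roots separately \cite[\S2.9, \S\S3.3--3.6]{CI}. The later extensions to other characters and to Levi subgroups \cite{Cha,Nie,Yu} build on that argument. The recent papers \cite{LNYa,LNYb} also proceed by decomposing a variant of $\Sigma$ and proving vanishing theorems for the pieces.

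Our proof uses no fibration, stratification or extension of a group action, and it treats all roots alike. It has three steps.
\begin{enumerate}
\item By the trace formula and Lang's theorem, the scalar product is the $\ell$-adic limit of explicit sums $\Sigma_n$ over the finite groups $\bG(\FF_{q^n})$ (Proposition \ref{prop:limit}). Cohomology enters only here.
\item By orthogonality of characters, only those elements contribute to $\Sigma_n$ which intertwine two characters of Borel subgroups. For regular $\theta$, they lie in the double cosets of Weyl group elements (Proposition \ref{prop:intertwine}). After moving $\bx$ to a nearby generic point, this is one matrix identity in $\SL_2$.
\item The remaining terms are grouped into orbits of the two tori. Apart from the orbits of the Weyl group elements themselves, each contributes a multiple of $(q^n-1)/2$ (Theorem \ref{thm:congruence}). These contributions disappear in the limit.
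\end{enumerate}

Several ingredients have earlier sources. The equation defining $\Sigma_n$ is adapted from that of $\Sigma$, which goes back to \cite[\S6]{DL}. The relation between point counts on Deligne--Lusztig varieties and principal series over $\FF_{q^n}$ is familiar from Shintani descent \cite{DM}, \cite[Ch.~2]{Lus84}, and recovering a Lefschetz number from point counts is standard \cite[3.3]{DL}. Large extensions of $\FF_q$ also appear in Cotner's work \cite{Cot} on the Mackey formula for finite reductive groups. In step (2), the idea of producing a coroot element by commuting with an opposite root group is Lusztig's \cite[Lemma 1.7]{Lus04}; see \cite{BC} for a sheaf-theoretic use. Our generic point plays the role of the linear orders on affine roots in \cite[\S5.1]{IN} and \cite[\S2.3, Corollary 4.2]{LNYa}. Its advantage is that the commutator estimate we need becomes the usual one for Moy--Prasad groups. Step (3) is a counting analogue of localization to the fixed points of a torus. Our contribution is to replace the cohomological analysis of $\Sigma$ by the congruence of Theorem \ref{thm:congruence}. The method sees only alternating sums, so it does not recover the auxiliary statements of \cite{CI} about individual cohomology groups.

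A lemma from step (3) also gives the second result of \cite{CI} quickly. Here the main tool, the Deligne--Lusztig fixed point formula, is the same as in \cite{CI}.

\begin{thm}[cf.\ Theorem \ref{thm:traces}]\label{thm:2}
Let $\theta$ be arbitrary and let $g\in P(\cO_k)$ be unramified very regular. Then
\[
\Tr(g,R^\theta_{T,U})=\sum_{w\in W_\bx(T,Z^\circ(g))^\sigma}(\theta\circ\Ad(w^{-1}))(g).
\]
\end{thm}

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Let $p$ be the characteristic of $\FF_q$ and let $\ell\neq p$ be a prime. Characters take values in $\cool^\times$. We write $\breve k$ for the completed maximal unramified extension of $k$, $\sigma$ for its Frobenius, and $k_n\subseteq\breve k$ for the subextension of degree $n$. For any of these fields $E$, we write $\cO_E\supseteq\fp_E$ for the integers and the maximal ideal, and $\ord$ for the normalized valuation.

Fix an integer $r\geq1$ and put $d=r-1$. Fix a $\sigma$-invariant point $\bx$ in the building of the adjoint group of $G$ over $\breve k$. Let $T,T'$ be maximal $k$-tori which split over $\breve k$ and whose apartments contain $\bx$, and let $TU$, $T'U'$ be Borel subgroups over $\breve k$. We write $\Phi$ for the roots of $T$, $\Phi(U)$ for those in $U$, and $U^-$ for the opposite of $U$. A prime marks the objects attached to $(T',U')$. The letter $n$ denotes a positive integer such that the tori under consideration split over $k_n$.

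The unproved assertions of \S\S\ref{sec:MP}--\ref{sec:Weyl} are standard structure theory.

\subsection{The Moy--Prasad filtration}\label{sec:MP}
Let $E$ be $k_n$ or $\breve k$. The apartment of $T$ and its affine roots do not depend on $E$. An affine root $\psi$ with vector part $\alpha\in\Phi$ defines a subgroup $U_\psi$ of the root group $U_\alpha(E)$. For each $v\in U_\psi\sm U_{\psi+1}$ there is a homomorphism $\varphi\colon\SL_2(E)\to G(E)$ such that, for $a\in E^\times$ and $j\in\bZ$,
\begin{equation}\label{eq:SL2}
\varphi\mat1101=v,\qquad \varphi\mat a00{a^{-1}}=\alpha^\vee(a),\qquad
\varphi\mat1{\fp_E^j}01=U_{j+\psi},\qquad \varphi\mat10{\fp_E^j}1=U_{j-\psi}.
\end{equation}
It is obtained from the homomorphism given by a Chevalley system by conjugating $\SL_2(E)$ with a diagonal element of $\GL_2(E)$.

For real $s\geq0$, let $T^s$ be the group of $t$ in the maximal bounded subgroup of $T(E)$ such that $\ord(\chi(t)-1)\geq s$ for all $\chi\in X^*(T)$. For any point $\bx'$ of the apartment, $P^s_{\bx'}(E)$ is the group generated by $T^s$ and the $U_\psi$ with $\psi(\bx')\geq s$, and $P^{s+}_{\bx'}(E)=\bigcup_{t>s}P^t_{\bx'}(E)$. We have \cite[\S2.6]{MP}
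\begin{equation}\label{eq:comm}
[P^s_{\bx'}(E),P^t_{\bx'}(E)]\subseteq P^{s+t}_{\bx'}(E)\qquad(s,t\geq0).
\end{equation}

\subsection{Moy--Prasad quotients}\label{sec:quotients}
The group $\bG=P^0_\bx(\breve k)/P^{d+}_\bx(\breve k)$, denoted $\bG_r$ in \cite{CI}, is the group of $\overline\FF_q$-points of a connected affine algebraic group over $\FF_q$ with Frobenius $\sigma$. In mixed characteristic this is meant up to perfection, which changes neither points nor cohomology. The map $P(\cO_k)=P_\bx^0(\breve k)^\sigma\to\bG^\sigma$ is onto. Let $\bG^1$ be the image of $P^{0+}_\bx(\breve k)$. The quotient $\overline\bG=\bG/\bG^1$ is reductive, and a bar denotes images in it.

Intersecting $T,U,U^-,U_\alpha$ with $P^0_\bx(\breve k)$ and projecting gives closed connected subgroups $\bT,\bU,\bU^-,\bU_\alpha$ of $\bG$. Put $\bB=\bT\bU$. Then $\overline\bT\subseteq\overline\bB$ are a maximal torus and a Borel subgroup of $\overline\bG$. Each $\bU_\alpha$ is a cyclic $\cO_{\breve k}$-module of finite length, on which $t\in\bT$ acts as multiplication by $\alpha(t)$. We write $\bar\alpha(t)\in\overline\FF_q^\times$ for the residue of $\alpha(t)$.

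The product decompositions of \cite[6.4.9, 6.4.48]{BT1} give \emph{unique factorization} in $\bG$. That is, the multiplication maps
\begin{equation}\label{eq:cell}
\prod_{\alpha\in\Phi(U)}\bU_\alpha\longrightarrow\bU\quad\text{(in any order)},\qquad \bU\times\bT\times\bU^-\longrightarrow\Omega:=\bU\bT\bU^-
\end{equation}
are bijective for every choice of $U$. Moreover, $\bG^1\subseteq\Omega$.

\begin{lm}\label{lm:torus}
For every $z\in\Omega\sm\bT$ there is a root $\alpha$ such that $\bar\alpha$ is trivial on $\bT\cap z\bT z^{-1}$.
\end{lm}

\begin{proof}
Write $z=u\tau u^-$ as in \eqref{eq:cell}, and choose $\alpha$ such that $u$ or $u^-$ has a non-trivial component in $\bU_\alpha$. If $tz=zt_1$ with $t,t_1\in\bT$, then
\[
(tut^{-1})\,(t\tau)\,u^-=u\,(\tau t_1)\,(t_1^{-1}u^-t_1).
\]
By unique factorization, $t=t_1$ and $t$ commutes with all components of $u$ and $u^-$. Thus $\alpha(t)-1$ kills a non-zero element of $\bU_\alpha$, and so it is not a unit.
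\end{proof}

We write $G_n,T_n,U_n,B_n$ for the finite groups of $\sigma^n$-fixed points of $\bG,\bT,\bU,\bB$. By Lang's theorem, they are the images of the corresponding subgroups of $P^0_\bx(k_n)$ under the projection $\pi\colon P^0_\bx(k_n)\to G_n$.

\subsection{Weyl groups and the Bruhat decomposition}\label{sec:Weyl}
Let $N(T',T)$ be the image in $\bG$ of $\{g\in P^0_\bx(\breve k):gT'g^{-1}=T\}$, and put $W_\bx(T',T)=N(T',T)/\bT'$. Reduction identifies this set with $\{g\in\overline\bG:g\overline\bT{}'g^{-1}=\overline\bT\}/\overline\bT{}'$, and each of its elements is represented in $P^0_\bx(k_n)$; see \cite[4.6.28]{BT2} and \cite[Proposition 12]{HR}. For each $w\in W_\bx(T',T)$ choose a representative $\dot w\in G_n$. If $\sigma(w)=w$, we take $\dot w\in\bG^\sigma$, as Lang's theorem allows. The Bruhat decomposition of $\overline\bG(\FF_{q^n})$ gives
\begin{equation}\label{eq:Bruhat}
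G_n=\bigsqcup_{w\in W_\bx(T',T)}B_n\,\pi(P^{0+}_\bx(k_n))\,\dot w\,B'_n.
\end{equation}
The element $w$ carries $T'U'$ to a Borel subgroup $TU^w$. Thus $\dot wU'_n\dot w^{-1}=U^w_n$ and $\dot wB'_n\dot w^{-1}=B^w_n$.

\begin{lm}\label{lm:Borels}
We have $B_nB^w_n\subseteq\Omega$ and $B_n\cap B^w_n=(U_n\cap U^w_n)T_n$. The order $q_w$ of $U_n\cap U^w_n$ is a power of $q^n$.
\end{lm}

\begin{proof}
Order $\Phi(U^w)$ so that the roots lying in $\Phi(U)$ come first. Then $\bB^w=\bV\bT\bV^-$, where $\bV\subseteq\bU$ and $\bV^-\subseteq\bU^-$ are products of groups $\bU_\alpha$. Hence $\bB\bB^w\subseteq\Omega$, and unique factorization gives $\bB\cap\bB^w=\bV\bT$ and $\bU\cap\bU^w=\bV$. Now take $\sigma^n$-fixed points in each factor.
\end{proof}

\subsection{Regularity of characters}
The norm $\Nm\colon T_n\to\bT^\sigma$, $t\mapsto t\sigma(t)\cdots\sigma^{n-1}(t)$, is onto by Lang's theorem. For a character $\theta$ of $\bT^\sigma$, let $\theta_n$ be the character of $B_n$ which is $\theta\circ\Nm$ on $T_n$ and trivial on $U_n$.

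\begin{Def}\label{def:regular}
For $r\geq2$, the character $\theta$ is \emph{regular} if $\theta_n$ is non-trivial on $\pi(\alpha^\vee(1+\fp_{k_n}^d))$ for all $\alpha\in\Phi$ and all $n$ such that $T$ splits over $k_n$. For $r=1$, we call every character regular.
\end{Def}

With this convention, Theorem \ref{thm:1} includes the classical formula \cite[Theorem 6.8]{DL}.

\begin{rem}\label{rem:regular}
We use the coroot $\alpha^\vee$, as in \cite[\S3]{LNYa}. The definition in \cite[\S2.10]{CI} uses instead the depth $d$ part $\mathcal T^\alpha\subseteq\bT$ of the subtorus $\operatorname{im}(\alpha^\vee)$. The cocharacter lattice of this subtorus contains $\bZ\alpha^\vee$ with index $1$ or $2$. So $\alpha^\vee$ induces an isomorphism $(1+\fp_{\breve k}^d)/(1+\fp_{\breve k}^{d+1})\to\mathcal T^\alpha$, unless $p=2$ and $\alpha^\vee\in2X_*(T)$. Outside that case, every character which is regular in the sense of \cite{CI} is regular in ours.

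In the exceptional case the displayed map is trivial, and no character satisfies Definition \ref{def:regular} for $r\geq 2$. The definition by subtori would make the theorem false there. Indeed, take $G=\PGL_2$, $T$ split, $\bx$ hyperspecial, $q=4$ and $r=2$. Let $\theta$ be non-trivial on both factors of $\bT^\sigma\cong\FF_4^\times\times\FF_4$. It satisfies the definition by subtori, and $\theta\neq\theta^{-1}$. The pullback of $R^\theta_{T,U}=\Ind_{\bB^\sigma}^{\bG^\sigma}\theta$ to $\GL_2(\cO_k/\fp_k^2)$ is a twist of the $20$-dimensional principal series attached to $(\theta^2,1)$. As $\theta^2$ factors through $\FF_4^\times$, the latter contains a $5$-dimensional principal series of $\GL_2(\FF_4)$, and so it is reducible. \hfill$\Diamond$
\end{rem}

\section{The sum $\Sigma_n$}\label{sec:Sigma}

In this section we fix $n$ and characters $\theta$ of $\bT^\sigma$ and $\theta'$ of $\bT'^\sigma$.

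\subsection{Definition of $\Sigma_n$}
Put
\begin{equation}\label{eq:Sigma}
\Sigma_n=\frac1{\#T_n\,\#T'_n}\sum_{y\in G_n}f(y),\qquad\text{where}\quad
f(y)=\sum_{\substack{(b,b')\in B_n\times B'_n\\ b\sigma(y)=yb'}}\theta_n(b)\,\theta'_n(b')^{-1}.
\end{equation}
For $y\in G_n$, let $H_y=B_n\cap yB'_ny^{-1}$, and let $\chi_y$ be the character $h\mapsto\theta_n(h)\theta'_n(y^{-1}hy)^{-1}$ of $H_y$.

\begin{lm}\label{lm:f}
\begin{itemize}
\item[(i)] The function $f$ is constant on each double coset $T_nyT'_n$.
\item[(ii)] If $\chi_y=1$ and the equation $b\sigma(y)=yb'$ has a solution $(b,b')\in B_n\times B_n'$, then $f(y)=\theta_n(b)\theta'_n(b')^{-1}\,\#H_y$. Otherwise $f(y)=0$.
\end{itemize}
\end{lm}

\begin{proof}
(i): The map $(b,b')\mapsto(tb\sigma(t)^{-1},t'^{-1}b'\sigma(t'))$ is a bijection from the solutions for $y$ to those for $tyt'$. It preserves the summand, because $\Nm\circ\,\sigma=\Nm$.

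(ii): If $(b,b')$ is one solution, then the solutions are the pairs $(hb,y^{-1}hyb')$ with $h\in H_y$. Hence $f(y)=\theta_n(b)\theta'_n(b')^{-1}\sum_{h\in H_y}\chi_y(h)$.
\end{proof}

\subsection{A congruence for $\Sigma_n$}
Let $\Lambda\subseteq\cool$ be the ring generated by the values of $\theta$ and $\theta'$, and put
\[
\nu=\#\{w\in W_\bx(T',T)^\sigma:\theta\circ\Ad(w)=\theta'\}.
\]

\begin{thm}\label{thm:congruence}
If $\theta$ is regular, then $2(\Sigma_n-\nu)\in(q^n-1)\Lambda$.
\end{thm}

\begin{proof}
By Lemma \ref{lm:f}(i), the double coset $T_nyT'_n$ contributes $f(y)/\#(T_n\cap yT'_ny^{-1})$ to $\Sigma_n$. Suppose that $f(y)\neq0$. Then $\chi_y=1$, so $\theta_n$ is trivial on $B_n\cap yU'_ny^{-1}$. By Proposition \ref{prop:intertwine} below, $y\in B_n\dot wB'_n$ for some $w$. Thus $H_y$ is conjugate to $B_n\cap B^w_n$, and $y=z\dot w$ with $z\in B_nB_n^w$. By Lemmas \ref{lm:Borels} and \ref{lm:f}(ii), we have $z\in\Omega$, and the contribution of $T_nyT'_n$ is
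\begin{equation}\label{eq:contribution}
\theta_n(b)\,\theta'_n(b')^{-1}\cdot q_w\cdot[T_n:T_n\cap zT_nz^{-1}],
\end{equation}
where $(b,b')$ is any solution of $b\sigma(y)=yb'$.

Suppose that $z\notin\bT$. By Lemma \ref{lm:torus}, the index in \eqref{eq:contribution} is divisible by $\#\bar\alpha(T_n)$ for some root $\alpha$. Since $\langle\alpha,\alpha^\vee\rangle=2$, the subgroup $\bar\alpha(T_n)\subseteq\FF_{q^n}^\times$ contains all squares. So twice the contribution lies in $(q^n-1)\Lambda$.

There remain the double cosets $T_n\dot wT'_n$, one for each $w$. If $f(\dot w)\neq0$, then $\sigma(\dot w)\in B_n\dot wB'_n$, so $\sigma(w)=w$ by \eqref{eq:Bruhat}. For such $w$ we have $\sigma(\dot w)=\dot w$, so $(1,1)$ is a solution. The character $\chi_{\dot w}$ is trivial on $U_n\cap U^w_n$. By Lemma \ref{lm:Borels} and the surjectivity of the norm, it is therefore trivial exactly when $\theta\circ\Ad(w)=\theta'$. Hence exactly $\nu$ of these double cosets contribute, and each contributes $q_w\equiv1\pmod{q^n-1}$.
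\end{proof}

\subsection{Intertwining of regular characters}
The following proposition is the only place where regularity is used.

\begin{prop}\label{prop:intertwine}
Let $\theta$ be regular and let $y\in G_n$. If $\theta_n$ is trivial on $B_n\cap yU'_ny^{-1}$, then $y\in B_n\dot wB'_n$ for some $w\in W_\bx(T',T)$.
\end{prop}

\begin{proof}
We work over $E=k_n$ and omit $E$ from the notation for Moy--Prasad groups. By \eqref{eq:Bruhat}, there is a $w$ such that the double coset $D=B_n\,y\dot w^{-1}B^w_n$ meets $\pi(P^{0+}_\bx)$. As $\theta_n$ is a character of $B_n$ and $B_n^w$ normalizes $U_n^w$, the hypothesis gives
\begin{equation}\label{eq:hyp}
\theta_n\text{ is trivial on }B_n\cap gU^w_ng^{-1}\text{ for every }g\in D.
\end{equation}
We must show that $1\in D$. Suppose not. Then $\pi(P_\bx^{0+})\neq1$, so $d\geq1$.

\medskip
\noindent\emph{Step 1: moving the point.}
Choose a point $\bx'$ in the apartment of $T$ such that $\langle\alpha,\bx'-\bx\rangle>0$ for all $\alpha\in\Phi(U)$. Take it so close to $\bx$ that every affine root not vanishing at $\bx$ has the same sign at $\bx$ and at $\bx'$. Avoiding countably many hyperplanes, we also arrange that the values of the affine roots at $\bx'$ are pairwise distinct and not integers. Put $J^s=P^s_{\bx'}$.

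For an affine root $\psi$ with vector part $\alpha$, we have $\psi(\bx')>0$ if and only if either $\psi(\bx)>0$, or $\psi(\bx)=0$ and $\alpha\in\Phi(U)$. Applying this to $\psi$ and to $\psi-d$ and comparing generators, we get
\begin{equation}\label{eq:J}
P^{0+}_\bx\subseteq J^{0+}\subseteq P^0_\bx,\qquad\pi(J^{d+})\subseteq U_n,\qquad\pi(J^d)\subseteq B_n.
\end{equation}

\medskip
\noindent\emph{Step 2: a deepest representative.}
By \eqref{eq:J}, $D$ meets $\pi(J^{0+})$ but not $\pi(J^d)$. The jumps of the filtration are discrete. So there is a largest $s$ such that $D$ meets $\pi(J^s)$, and $0<s<d$. Choose $z\in J^s$ with $\pi(z)\in D$. By the choice of $\bx'$, the group $J^s/J^{s+}$ is the image either of $T^s$ or of a single $U_\psi$ with $\psi(\bx')=s$. Accordingly, write
\[
z=vz_1=z_2v,\qquad z_1,z_2\in J^{s+},\qquad v\in T^s\ \text{ or }\ v\in U_\psi.
\]
By maximality of $s$, we have $v\notin J^{s+}$ and $\pi(z_1),\pi(z_2)\notin D$. The latter shows that $\pi(v)$ lies neither in $B_n$ nor in $B^w_n$. Therefore $v\in U_\psi\sm U_{\psi+1}$, and the vector part $\alpha$ of $\psi$ satisfies $-\alpha\in\Phi(U)\cap\Phi(U^w)$.

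\medskip
\noindent\emph{Step 3: a computation in $\SL_2$.}
Let $\varphi$ be attached to $v$ as in \eqref{eq:SL2}. For $c\in\fp_E^d$, put $\xi=\varphi\mat10c1$. It lies in $U_{d-\psi}\subseteq J^{d-s}$, and $\pi(U_{d-\psi})\subseteq U_n\cap U^w_n$ by Step 2. By \eqref{eq:comm} we have $[J^{s+},J^{d-s}]\subseteq J^{d+}$, and hence $z\xi z^{-1}\in v\xi v^{-1}J^{d+}$. Multiplying matrices gives
\[
v\xi v^{-1}=\varphi\mat{1+c}{-c}{c}{1-c}=\varphi\mat10{c/(1+c)}1\cdot\alpha^\vee(1+c)\cdot\varphi\mat1{-c/(1+c)}01.
\]
The first factor lies in $U_{d-\psi}$, and the last lies in $U_{d+\psi}\subseteq J^{d+}$. So by \eqref{eq:J},
\[
\pi(z\xi z^{-1})\in U_n\,\pi(\alpha^\vee(1+c))\,U_n\subseteq B_n.
\]
This element also lies in $\pi(z)U^w_n\pi(z)^{-1}$. Now \eqref{eq:hyp} gives $\theta_n(\pi(\alpha^\vee(1+c)))=1$ for all $c\in\fp_E^d$, contradicting the regularity of $\theta$.
\end{proof}

\section{Representations of parahoric subgroups}\label{sec:reps}

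\subsection{Counting points on $S_{T,U}$}
The affine variety $S_{T,U}=\{x\in\bG:x^{-1}\sigma(x)\in\bU\}$ is defined over $\FF_{q^n}$. An element $(g,t)\in\bG^\sigma\times\bT^\sigma$ acts on it by $x\mapsto gxt$, and this action commutes with $\sigma^n$. Let $\cL(g,t)$ be the alternating trace of $(g,t)$ on $H^*_c(S_{T,U},\cool)$. It is an integer \cite[Proposition 3.3]{DL}, so $\cL(g,t)=\cL(g^{-1},t^{-1})$. From the definition of $R^\theta_{T,U}$ we get
\begin{equation}\label{eq:char}
\Tr(g,R^\theta_{T,U})=\frac1{\#\bT^\sigma}\sum_{t\in\bT^\sigma}\theta(t)^{-1}\cL(g,t),\qquad \Tr(g^{-1},R^\theta_{T,U})=\Tr(g,R^{\theta^{-1}}_{T,U}).
\end{equation}
Below, $\lim_n$ denotes the $\ell$-adic limit along $n=j!$ as $j\to\infty$. We have $\lim_n\gamma^n=1$ for any element $\gamma$ of a profinite group. In particular, $\lim_nq^n=1$.

\begin{lm}\label{lm:count}
For $g\in\bG^\sigma$, put $X_n(g)=\{x\in\bG:g\sigma^n(x)=x,\ x^{-1}\sigma(x)\in B_n\}$. Then, for every $\theta$,
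\[
\Tr(g,R^\theta_{T,U})=\lim_n\frac1{\#T_n}\sum_{x\in X_n(g)}\theta_n(x^{-1}\sigma(x))^{-1}.
\]
\end{lm}

\begin{proof}
Let $F_n(g,t)=\{x\in S_{T,U}:g\sigma^n(x)t=x\}$. The map $(g,t)\circ\sigma^n$ is the Frobenius of an $\FF_{q^n}$-form of $S_{T,U}$. By Grothendieck's trace formula, its alternating trace on cohomology is $\#F_n(g,t)$ (as in the proof of \cite[Proposition 3.3]{DL}). For one fixed value $n_0$ of $n$, the map $\sigma^{n_0}$ acts on $H^*_c(S_{T,U},\bQ_\ell)$ through the profinite group of automorphisms of a $\bZ_\ell$-lattice. So the action of $\sigma^n$ tends to the identity, and $\cL(g,t)=\lim_n\#F_n(g,t)$. As the norm is onto, \eqref{eq:char} becomes
\[
\Tr(g,R^\theta_{T,U})=\lim_n\frac1{\#T_n}\sum_{\tau\in T_n}\theta_n(\tau)^{-1}\,\#F_n(g,\Nm\tau).
\]
Given $\tau\in T_n$, choose $a\in\bT$ with $\sigma(a)=a\tau$. Then $\sigma^n(a)=\Nm(\tau)a$. Hence $x\mapsto xa$ is a bijection
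\[
F_n(g,\Nm\tau)\longrightarrow\{x\in\bG:g\sigma^n(x)=x,\ x^{-1}\sigma(x)\in\bU\tau\}.
\]
The equation $g\sigma^n(x)=x$ implies that $x^{-1}\sigma(x)$ is fixed by $\sigma^n$. So, as $\tau$ varies, the sets on the right partition $X_n(g)$.
\end{proof}

\subsection{The scalar product}

\begin{prop}\label{prop:limit}
For all $\theta$ and $\theta'$, we have $\langle R^\theta_{T,U},R^{\theta'}_{T',U'}\rangle=\lim_n\Sigma_n$.
\end{prop}

\begin{proof}
By \eqref{eq:char} and Lemma \ref{lm:count}, the scalar product is the limit of
\begin{equation}\label{eq:triple}
\frac1{\#\bG^\sigma\,\#T_n\,\#T'_n}\sum_{g\in\bG^\sigma}\ \sum_{(x,x')\in X_n(g)\times X'_n(g)}\theta_n(b)\,\theta'_n(b')^{-1},
\end{equation}
where $b=x^{-1}\sigma(x)$ and $b'=x'^{-1}\sigma(x')$. The element $y=x^{-1}x'$ lies in $G_n$ and satisfies $b\sigma(y)=yb'$.

Conversely, let $(b,b',y)\in B_n\times B'_n\times G_n$ satisfy this equation. By Lang's theorem, there are exactly $\#\bG^\sigma$ elements $x$ with $\sigma(x)=xb$. Each of them determines $x'=xy$ and $g=x\sigma^n(x)^{-1}$. We have $\sigma(g)=g$ because $\sigma^n(b)=b$. We also have $g\sigma^n(x')=x'$ and $x'^{-1}\sigma(x')=y^{-1}b\sigma(y)=b'$. So each triple $(b,b',y)$ occurs exactly $\#\bG^\sigma$ times, and \eqref{eq:triple} equals $\Sigma_n$.
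\end{proof}

\begin{thm}\label{thm:scalar}
If $\theta$ or $\theta'$ is regular, then
\[
\langle R^\theta_{T,U},R^{\theta'}_{T',U'}\rangle=\#\{w\in W_\bx(T',T)^\sigma:\theta\circ\Ad(w)=\theta'\}.
\]
\end{thm}

\begin{proof}
Both sides are symmetric in the two triples, so we may take $\theta$ regular. The ring $\Lambda$ is integral over $\bZ$, and $\lim_n(q^n-1)=0$. Hence Theorem \ref{thm:congruence} gives $\lim_n\Sigma_n=\nu$, and we conclude by Proposition \ref{prop:limit}.
\end{proof}

\begin{cor}\label{cor:main}
Let $\theta$ be regular.
\begin{itemize}
\item[(i)] The virtual representation $R^\theta_{T,U}$ is the same for all $U$.
\item[(ii)] If $\theta$ has trivial stabilizer in $W_\bx(T,T)^\sigma$, then one of $\pm R^\theta_{T,U}$ is an irreducible representation of $\bG^\sigma$, and hence of $P(\cO_k)$.
\end{itemize}
\end{cor}

\begin{proof}
Take $T'=T$ and $\theta'=\theta$. By Theorem \ref{thm:scalar}, the four scalar products formed from $R^\theta_{T,U}$ and $R^\theta_{T,U'}$ all equal the order of the stabilizer of $\theta$. So $R^\theta_{T,U}-R^\theta_{T,U'}$ has norm $0$, which proves (i). In (ii), the virtual representation $R^\theta_{T,U}$ has norm $1$.
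\end{proof}

\section{Traces of very regular elements}

Following \cite[Definition 5.1]{CI}, call a regular semisimple element $g\in P(\cO_k)$ \emph{unramified very regular} if its connected centralizer $Z^\circ(g)$ splits over $\breve k$ and has $\bx$ in its apartment, and $\bar\alpha(g)\neq1$ for every root $\alpha$ of $Z^\circ(g)$.

We use the fixed point formula \cite[Theorem 3.2]{DL}. Let $\gamma$ be an automorphism of finite order of a variety $X$ over $\overline\FF_q$, and let $\gamma_0$ be its prime-to-$p$ part. The formula says that $\gamma$ has the same alternating trace on $H^*_c(X,\cool)$ as on $H^*_c(X^{\gamma_0},\cool)$.

\begin{thm}\label{thm:traces}
Let $g\in P(\cO_k)$ be unramified very regular and put $T'=Z^\circ(g)$. For every character $\theta$ of $\bT^\sigma$,
\[
\Tr(g,R^\theta_{T,U})=\sum_{w\in W_\bx(T,T')^\sigma}(\theta\circ\Ad(w^{-1}))(g).
\]
\end{thm}

\begin{proof}
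Regard $g$ as an element of $\bT'^\sigma$, and put $N=N(T,T')$. Let $t\in\bT^\sigma$, and let $(s,\zeta)$ be the prime-to-$p$ part of $(g,t)$. As $\overline\FF_q^\times$ has no $p$-torsion, $\bar\alpha(s)=\bar\alpha(g)\neq1$ for all roots $\alpha$ of $T'$. We claim that every fixed point $x\in S_{T,U}$ of $(s,\zeta)$ lies in the finite set $N^\sigma\subseteq S_{T,U}$.

We have $s=x\zeta^{-1}x^{-1}\in x\bT x^{-1}$. The connected centralizer of $\bar s$ in $\overline\bG$ is $\overline\bT{}'$, so $\bar x\overline\bT\bar x^{-1}=\overline\bT{}'$. Hence $x\in zN$ for some $z\in\bG^1$, and then $s\in\bT'\cap z\bT'z^{-1}$. Lemma \ref{lm:torus}, applied to $T'$, gives $z\in\bT'$, so $x\in N$. Now $x^{-1}\sigma(x)$ lies in $N(T,T)\cap\bU$. Its image in $\overline\bG$ lies in $\overline\bB$, so it represents the trivial Weyl group element. Thus $x^{-1}\sigma(x)\in\bT\cap\bU=1$, proving the claim.

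The fixed point formula now gives $\cL(g,t)=\#\{x\in N^\sigma:gxt=x\}$. By \eqref{eq:char},
\[
\Tr(g,R^\theta_{T,U})=\frac1{\#\bT^\sigma}\sum_{x\in N^\sigma}\theta(x^{-1}gx).
\]
Finally, $N^\sigma/\bT^\sigma=W_\bx(T,T')^\sigma$ by Lang's theorem.
\end{proof}

\end{document}
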